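\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large Efficiency in Multiple-Type Housing Markets: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit the two characterizations that \citet{feng2023} obtains for multiple-type housing markets. With separable preferences, the coordinatewise top-trading-cycles mechanism (cTTC) is the unique \textsl{individually rational}, \textsl{strategy-proof}, and \textsl{coordinatewise efficient} mechanism. With separable or with strict preferences, the bundle top-trading-cycles mechanism (bTTC) is the unique \textsl{individually rational}, \textsl{strategy-proof}, \textsl{non-bossy}, and \textsl{pairwise efficient} mechanism.

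We give short proofs of both results as stated. The existing proofs start from lexicographic preferences and then enlarge the domain one agent at a time. Ours use additive preferences and have no such stage. For cTTC, the uniqueness proof takes half a page and does not refer to the top-trading-cycles algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivating examples and main results}

Two examples contain the ideas of this paper. In both, there are three agents, and agent $i$ owns house $H_i$ and car $C_i$.\medskip

\noindent\textbf{A cautious trader.}
Suppose that agent $1$ likes $(H_2,C_2)$ best. If he compares bundles lexicographically, houses first, then $(H_2,C_3)$ is better than his endowment however much he dislikes $C_3$. Voluntary participation then says little about the car he receives. Suppose instead that he adds up values: $1$ for $H_2$ and $C_2$, $0$ for $H_1$ and $C_1$, and $-2$ for $H_3$ and $C_3$. His best bundle is the same, but now every acceptable bundle gives him, in each type, either his favorite object or his own.\medskip

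\noindent\textbf{A fallback of another type.}
Suppose that agent $1$ wants $H_2$ above all and, failing that, wants $C_3$, whichever house comes with it. No lexicographic preference says this. The values $2$ for $H_2$, $1$ for $C_3$, and $0$ for everything else do.\medskip

These are multiple-type housing markets \citep{moulin1995}: each agent owns and consumes one object of each type, and there is no money. With a single type \citep{shapley1974}, \textsl{individual rationality}, \textsl{strategy-proofness}, and \textsl{Pareto efficiency} single out the top-trading-cycles mechanism (TTC) \citep{ma1994}. With several types they cannot all hold \citep{konishi2001}.

\citet{feng2023} recovers uniqueness by weakening efficiency in two ways. Excluding only improvements within one type leads to cTTC, which runs TTC type by type (Theorem~\ref{thm:c} below). Excluding only swaps of entire allotments between two agents leads, under \textsl{non-bossiness}, to bTTC, which runs TTC on entire endowments (Theorem~\ref{thm:b}). We prove both theorems, as well as his strengthening of the first (Theorem~\ref{thm:pc}). The only outside results that we use are classical properties of TTC, and we need them only to check that cTTC and bTTC satisfy the axioms.

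\subsection{Our contributions}

The theorems are Feng's. Our contribution is their proofs, which draw on two strands of literature.\medskip

\noindent\textbf{Short proofs for one type.}
\citet{sethuraman2016} proves Ma's theorem by examining a minimal profile at which two mechanisms disagree. \citet[Lemma~2]{ekiciyenmez2026} isolate this argument, and \citet{coreno2024} use minimal counterexamples for multi-object reallocation under different axioms. \citet{ekici2024} shows that \textsl{pairwise efficiency} can replace \textsl{Pareto efficiency} in Ma's theorem. Further proofs of this are due to \citet{ekicisethuraman2024} and \citet{goel2025}.

Our proof of Theorem~\ref{thm:c} follows Sethuraman's scheme. That scheme needs a report that confines an agent to his favorite object and his own. What we add is that cautious preferences provide such a report in all types at once. Theorem~\ref{thm:pc} also adapts a report from Ekici and Sethuraman, and Lemma~\ref{lem:cycle} adapts Ekici's way of shortening a trading cycle.\medskip

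\noindent\textbf{Characterizations for several types.}
\citet{fkk2024} characterize cTTC using \textsl{unanimity} and \textsl{non-bossiness}, first for lexicographic and then for separable preferences. \citet{wang2026} builds on their theorem to find the largest product domain, containing the lexicographic preferences, on which their axioms are compatible. Neither result gives Theorem~\ref{thm:c}, which does not assume \textsl{non-bossiness}. To our knowledge, the proofs in \citet{feng2023} are the only existing ones for the theorems considered here.

Our Lemma~\ref{lem:whole} keeps one of Feng's devices: an outsider asks in vain for an object, and a second change of report then closes a two-agent cycle. What we add is the fallback of the second example. It lets us show that cycles are executed before we know anything about the rest of the agents' bundles.

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the three theorems and proves the two about cTTC. Section~\ref{sec:discussion} compares the proofs with the original ones and discusses other domains, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} proves the theorem about bTTC.

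\section{Preliminaries}\label{sec:model}

\subsection{Multiple-type housing markets}

There are agents $N=\{1,\ldots,n\}$ and types $T=\{1,\ldots,m\}$. The objects of type $t$ are $O^t=\{o^t_1,\ldots,o^t_n\}$, and $O=\bigcup_{t\in T}O^t$. A \textit{bundle} $b=(b^1,\ldots,b^m)$ has one object of each type, and we also regard it as a set of $m$ objects. We write $(o,b^{-t})$ for $b$ with its type-$t$ object replaced by $o$. Agent $i$'s \textit{endowment} is $e_i=(o_i^1,\ldots,o_i^m)$. An \textit{allocation} $x$ gives each agent $i$ a bundle $x_i$, his \textit{allotment}, so that each object is assigned exactly once. The set of allocations is $X$.\medskip

\noindent\textbf{Strict preferences.} Agent $i$'s preference $R_i$ is a linear order on bundles, with strict part $P_i$. The set of all such orders is $\mathcal R$.\medskip

\noindent\textbf{Separable preferences.} $R_i\in\mathcal R$ is \textit{separable} if there are linear orders $R_i^t$ on the sets $O^t$, its \textit{marginal preferences}, such that $b\mathbin{R_i}z$ whenever $b^t\mathbin{R_i^t}z^t$ for all $t$. The set of separable preferences is $\mathcal R_s$. For such a preference, two bundles that differ only in type $t$ are ranked by $R_i^t$, and the best bundle consists of the best object of each type.\medskip

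\noindent\textbf{Additive preferences.} Given values $u:O\to\mathbb R$, let $u(b)=\sum_{o\in b}u(o)$. A small generic perturbation of $u$ breaks all ties between bundles and preserves all strict inequalities. Ranking bundles by the perturbed values gives an \textit{additive} preference, which we say is \textit{induced} by $u$. It is separable, and it ranks $b$ above $z$ whenever $u(b)>u(z)$.

\subsection{Mechanisms and their properties}

Fix a domain $\mathcal D\subseteq\mathcal R$. A \textit{market} is a profile $R\in\mathcal D^N$, and a \textit{mechanism} is a function $f:\mathcal D^N\to X$. The following conditions are required for all markets $R$, agents $i$, and reports $R_i'\in\mathcal D$.\medskip

\noindent\textbf{Individual rationality}: $f_i(R)\mathbin{R_i}e_i$.\medskip

\noindent\textbf{Strategy-proofness}: $f_i(R)\mathbin{R_i}f_i(R_i',R_{-i})$.\medskip

\noindent\textbf{Group strategy-proofness}: At $R$, no coalition has a joint misreport that makes all its members weakly better off and one strictly better off.\medskip

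\noindent\textbf{Non-bossiness}: If $f_i(R_i',R_{-i})=f_i(R)$, then $f(R_i',R_{-i})=f(R)$.\medskip

\textsl{Group strategy-proofness} implies \textsl{strategy-proofness}. It also implies \textsl{non-bossiness}: if $i$ could change $j$'s allotment but not his own, then $\{i,j\}$ would gain at one of the two profiles.

A \textit{Pareto improvement} on an allocation makes everyone weakly better off and someone strictly better off. An allocation without one is \textit{Pareto efficient}. We work with two weaker requirements.\medskip

\noindent\textbf{Coordinatewise efficiency}: $f(R)$ has no Pareto improvement that reassigns objects of only one type.\medskip

\noindent\textbf{Pairwise efficiency}: There are no agents $i,j$ with $f_j(R)\mathbin{P_i}f_i(R)$ and $f_i(R)\mathbin{P_j}f_j(R)$.

\subsection{TTC extensions}

For $m=1$, Gale's \textit{TTC algorithm} repeats the following step until nobody remains. Every remaining agent points to the owner of his best remaining object. The agents on cycles receive these objects and leave with them.\medskip

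\noindent\textbf{The cTTC mechanism} \citep{wako2005}: For $R\in\mathcal R_s^N$, the objects of each type $t$ are assigned by TTC according to $(R_i^t)_{i\in N}$.\medskip

\noindent\textbf{The bTTC mechanism}: For $R\in\mathcal R^N$, each endowment is treated as a single object, and TTC is applied to the agents' rankings of $e_1,\ldots,e_n$.

\section{Results}\label{sec:results}

We take the following from the literature.

\begin{result}\label{res:ttc}
For $m=1$, TTC is \textsl{individually rational} and \textsl{Pareto efficient} \citep{shapley1974,rothpost1977}, \textsl{strategy-proof} \citep{roth1982}, and \textsl{group strategy-proof} \citep{bird1984,papai2000}.
\end{result}

By Result~\ref{res:ttc}, in each type cTTC gives an agent an object at least as good as his own, and at least as good as the one he would obtain from any misreport. By separability, cTTC is \textsl{individually rational} and \textsl{strategy-proof}. It is \textsl{coordinatewise efficient}, since an improvement within one type would Pareto improve the TTC allocation of that type.

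Likewise, bTTC is \textsl{individually rational}, \textsl{group strategy-proof}, and \textsl{pairwise efficient}, since a violation would contradict Result~\ref{res:ttc} in the market whose objects are $e_1,\ldots,e_n$. In each theorem below, it therefore remains to prove uniqueness.

\subsection{Coordinatewise efficiency}

\begin{theorem}[\citealp{feng2023}, Theorem~1]\label{thm:c}
On the domain $\mathcal R_s$, a mechanism is cTTC if and only if it is
\begin{itemize}
\item \textsl{individually rational},
\item \textsl{strategy-proof}, and
\item \textsl{coordinatewise efficient}.
\end{itemize}
\end{theorem}

Call a separable preference $R_i$ with best bundle $b$ \textit{cautious} if every bundle $z$ with $z\mathbin{R_i}e_i$ satisfies $z^t\in\{b^t,o_i^t\}$ for all $t$.

Every bundle $b$ is the best bundle of some cautious preference of agent $i$. Indeed, give value $1$ to the objects in $b\setminus e_i$, value $0$ to those in $e_i$, and value $-m$ to all others. Then $b$ is the unique bundle of highest value. A bundle with an object outside $b\cup e_i$ has value at most $-m+(m-1)<0$, so it is worse than $e_i$.

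\begin{proof}[\textbf{Proof of Theorem~\ref{thm:c}}]
Suppose that two different mechanisms $f$ and $g$ have the three properties. Among the markets at which they disagree, choose $R$ with the largest number of cautious agents. Let $x=f(R)$ and $y=g(R)$, and let $b_i$ be agent $i$'s best bundle at $R$.\smallskip

\noindent\textbf{Step 1.} \textit{Every agent $i$ with $x_i\neq y_i$ is cautious.}

Suppose that $i$ is not, and say $x_i\mathbin{P_i}y_i$; the other case is symmetric. Let $R_i'$ be cautious with best bundle $x_i$, and let $R'=(R_i',R_{-i})$. By \textsl{strategy-proofness}, $f_i(R')=x_i$, since otherwise $i$ would gain at $R'$ by reporting $R_i$. Also $g_i(R')\neq x_i$, since otherwise $i$ would gain at $R$ by reporting $R_i'$. So $f$ and $g$ disagree at $R'$, which has more cautious agents than $R$, a contradiction.\smallskip

\noindent\textbf{Step 2.} \textit{One of $x$ and $y$ can be improved within one type.}

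Fix a type $t$ in which $x$ and $y$ differ. By Step~1 and \textsl{individual rationality},
\begin{equation}\label{eq:two}
x_i^t\neq y_i^t\quad\text{implies}\quad\{x_i^t,y_i^t\}=\{o_i^t,b_i^t\}.
\end{equation}
Interchanging $f$ and $g$ if necessary, we may thus assume that
\[
S=\{i\in N: x_i^t=o_i^t\neq y_i^t\}
\]
is nonempty. Take $j\in S$, and let $i$ be the agent with $y_i^t=o_j^t$. Since $j\in S$, we have $i\neq j$ and $x_j^t=o_j^t$. Hence $y_i^t$ is neither $x_i^t$ nor $o_i^t$, and \eqref{eq:two} gives $i\in S$. Thus, at $y$, the members of $S$ exchange their type-$t$ endowments among themselves, and by \eqref{eq:two} each $i\in S$ obtains his best type-$t$ object $b_i^t\neq o_i^t$. At $x$ they all keep these endowments. Carrying out the exchange at $x$ benefits all of them and affects nobody else, so $f$ is not \textsl{coordinatewise efficient}.
\end{proof}

\begin{remark}{\textbf{Non-bossiness}}\ \\
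The change of report in Step~1 may alter the other agents' allotments in any way. This does no harm, because being cautious is a property of an agent's report alone, and one disagreement is all that must survive the change.\hfill$\diamond$
\end{remark}

\subsection{Pairwise efficiency}

\begin{theorem}[\citealp{feng2023}, Theorems~3 and~4 and Corollary~1]\label{thm:b}
On any domain $\mathcal D$ with $\mathcal R_s\subseteq\mathcal D\subseteq\mathcal R$, a mechanism is bTTC if and only if it is
\begin{itemize}
\item \textsl{individually rational},
\item \textsl{strategy-proof} and \textsl{non-bossy} (or \textsl{group strategy-proof}), and
\item \textsl{pairwise efficient}.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app}. We first show that if each agent on a cycle wants, above all, some object of the next agent, then each receives that object (Lemma~\ref{lem:cycle}). We deduce that the mechanism never splits an endowment (Lemma~\ref{lem:whole}). Asking for one object then amounts to asking for its owner's entire endowment, so the first lemma forces every cycle of the bTTC algorithm.

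\subsection{Other efficiency properties}

Theorem~\ref{thm:c} survives when only two agents may take part in an improvement.\medskip

\noindent\textbf{Pairwise coordinatewise efficiency}: At $f(R)$, no two agents both gain by swapping their objects of one type.

\begin{theorem}[\citealp{feng2023}, Theorem~5, first part]\label{thm:pc}
On the domain $\mathcal R_s$, a mechanism is cTTC if and only if it is \textsl{individually rational}, \textsl{strategy-proof}, and \textsl{pairwise coordinatewise efficient}.
\end{theorem}

\begin{proof}[\textbf{Proof}]
Since cTTC is \textsl{coordinatewise efficient}, it has these properties. Suppose that two different mechanisms $f$ and $g$ have them. The proof of Theorem~\ref{thm:c} uses efficiency only in its last sentence, so we obtain $R$, $x=f(R)$, $t$, and $S$ as before. Take one cycle of the exchange within $S$ and label its members $1,\ldots,k$, where $k\geq2$. Each member $j$ is cautious, with $x_j^t=o_j^t$ and $b_j^t=o_{j+1}^t$, where $o_{k+1}^t$ means $o_1^t$.

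Let $R_1'$ be induced by the values $k,k-1,\ldots,1$ for $o_2^t,o_3^t,\ldots,o_{k+1}^t$, the value $k$ for each $x_1^s$ with $s\neq t$, and $0$ for all other objects. Its $k$ best bundles are, in order,
\[
(o_2^t,x_1^{-t}),\ (o_3^t,x_1^{-t}),\ \ldots,\ (o_{k+1}^t,x_1^{-t})=x_1.
\]
By \textsl{strategy-proofness}, agent $1$ receives one of these bundles under $f$ at $(R_1',R_{-1})$. It is not the first, which is better than $x_1$ according to $R_1$. So he receives $o_{j+1}^t$ for some $j\in\{2,\ldots,k\}$. Agent $j$ is cautious and misses $b_j^t$, so he receives $o_j^t$. Both agents gain by swapping their type-$t$ objects, a contradiction.
\end{proof}

In the other direction, \textsl{coalitional efficiency} forbids any group to make all its members strictly better off by passing their allotments around a cycle. It implies \textsl{pairwise efficiency}, and bTTC satisfies it by Result~\ref{res:ttc}. Hence it can replace \textsl{pairwise efficiency} in Theorem~\ref{thm:b}, which gives Theorem~6 of \citet{feng2023}.

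\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proofs}

\noindent\textbf{The characterization of cTTC.}
The proof in \citet{feng2023} consists of a proposition, two lemmas, and eleven claims. It has inductions on the length of a cycle, on the steps of TTC, on the types, and on the number of agents outside a lexicographic subdomain. One of its main tasks is to show that no agent receives an object worse than his own in a less important type. For a cautious agent this follows at once from \textsl{individual rationality}, and Step~1 shows that no other agent needs to be considered. A single extremal choice then replaces all four inductions.\medskip

\noindent\textbf{The characterization of bTTC.}
The original proof establishes, in one interlocked induction, that cycles are executed and that entire endowments travel along them. It treats cycles with at most two agents separately, distinguishes several cases, and finally extends the result beyond lexicographic preferences. Here the two assertions are proved one after the other, each by one argument for all cycle lengths, and directly on the domain $\mathcal D$.

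\subsection{Validity on other domains}

Every report constructed in the proofs of the three theorems is additive. Theorems~\ref{thm:c} and~\ref{thm:pc} therefore hold on every subdomain of $\mathcal R_s$ that contains the additive preferences, and Theorem~\ref{thm:b} holds on every such subdomain of $\mathcal R$.

A separable preference is \textit{lexicographic} if, for some ordering of the types, the first type in which two bundles differ decides their comparison. Cautious preferences are in general not lexicographic, so we make no claim about cTTC when only lexicographic reports are allowed. For bTTC, a small change covers that domain as well (Remark~\ref{rem:lex}).

\section{Conclusion}\label{sec:conclusion}

Lexicographic preferences make it easy to compare bundles, but they leave \textsl{individual rationality} with little force outside the most important type. The separable domain contains reports that restore this force. With those reports, Feng's characterizations have proofs close in length to their counterparts for a single type.

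\appendix
\section{Appendix: proof of Theorem~\ref{thm:b}}\label{app}

Let $f:\mathcal D^N\to X$ be \textsl{individually rational}, \textsl{strategy-proof}, \textsl{non-bossy}, and \textsl{pairwise efficient}.

\subsection{Auxiliary preferences and results}

A preference \textit{targets} an object $c$ if it ranks every bundle containing $c$ above every bundle without $c$. By \textsl{strategy-proofness}, an agent who targets $c$ and does not receive it cannot obtain it by changing his report.

For an object $c$ and a set $B$ of at most $m$ objects, let $Q(c,B)$ be a preference induced by the value $m+1$ for $c$, the value $1$ for each object in $B\setminus\{c\}$, and $0$ for all others. It targets $c$. If $B$ is a bundle, then $B$ is the best bundle when $c\in B$, and the best bundle without $c$ when $c\notin B$.

\begin{fact}\label{fact:stay}
Let $y=f(R)$ and $R'=(Q(c,y_i),R_{-i})$. If $c\in y_i$ or $c\notin f_i(R')$, then $f(R')=y$.
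\end{fact}

\begin{proof}[\textbf{Proof}]
By \textsl{strategy-proofness}, $f_i(R')$ is at least as good as $y_i$ according to $Q(c,y_i)$. Under either hypothesis this forces $f_i(R')=y_i$. Now apply \textsl{non-bossiness}.
\end{proof}

\begin{lemma}\label{lem:cycle}
Suppose that $k\geq1$ distinct agents are arranged in a cycle, and that each targets an object in the endowment of the next. Then each receives his target, whatever the other agents report.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We use induction on $k$. For $k=1$, this is \textsl{individual rationality}. Let $k\geq2$, and suppose that some member misses his target. Label the members $1,\ldots,k$, with indices modulo $k$, so that each $j$ targets $c_j\in e_{j+1}$ and agent $2$ misses $c_2$.

First let agent $2$ switch to $Q(c_2,e_2)$. By \textsl{individual rationality}, whenever he makes this report and misses $c_2$, he receives $e_2$. He does still miss $c_2$, so he receives $e_2$, and agent $1$ misses $c_1$.

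Next let agent $1$ switch to $Q(c_1,\{c_2\})$. He still misses $c_1$. By targeting $c_2\in e_3$ instead, he would form a cycle of $k-1$ agents that skips agent $2$, and by the induction hypothesis he would receive $c_2$. Among bundles without $c_1$, he prefers those containing $c_2$. So by \textsl{strategy-proofness} he receives $c_2$, and therefore agent $2$ receives $e_2$, which contains $c_1$.

Each of the two agents now holds the other's target. This contradicts \textsl{pairwise efficiency}.
\end{proof}

\begin{lemma}\label{lem:whole}
At every market, every agent's allotment is one of $e_1,\ldots,e_n$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $y=f(R)$. Form a directed graph on $N$, loops allowed, with an arc $h\to j$ whenever $y_h\cap e_j\neq\emptyset$. The objects of any one type define a permutation of $N$, so every agent lies on a cycle. Fix an agent $i$ and a shortest cycle $C$ through $i$. For each $h\in C$, let $h^+$ be his successor on $C$, and choose $c_h\in y_h\cap e_{h^+}$. Let $p$ be the predecessor of $i$ on $C$, so that $c_p\in y_p\cap e_i$.

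Suppose that $y_i\neq e_{i^+}$. Then $y_i$ contains an object $d\in e_j$ for some $j\neq i^+$. We have $j\notin C$, since otherwise the arc $i\to j$ would give a shorter cycle through $i$. Change reports one agent at a time, as follows. By Fact~\ref{fact:stay}, the allocation remains $y$ throughout.
\begin{enumerate}
\item Each $h\in C$ switches to $Q(c_h,y_h)$. The fact applies because $c_h\in y_h$.
\item Agent $j$ switches to $Q(c_p,y_j)$. The fact applies because Lemma~\ref{lem:cycle}, for the cycle $C$, gives $c_p$ to $p\neq j$.
\item Agent $i$ switches to $Q(d,y_i)$. The fact applies because $d\in y_i$.
\end{enumerate}
Now $i$ targets $d\in e_j$ and $j$ targets $c_p\in e_i$. By Lemma~\ref{lem:cycle}, agent $j$ receives $c_p$. But $y$ gives $c_p$ to $p$, a contradiction.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:b}}]
Let $x=bTTC(R)$ and $y=f(R)$, and suppose that $x\neq y$. Consider the earliest step of the bTTC algorithm that removes an agent whose allotments at $x$ and $y$ differ, and let $C$ be his cycle. The endowments removed before this step go to the same agents at $x$ and at $y$. So by Lemma~\ref{lem:whole}, for each $h\in C$ the bundle $y_h$ is an endowment that is still present at this step. Hence $x_h\mathbin{R_h}y_h$.

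For each $h\in C$, choose $c_h\in x_h$. By Lemma~\ref{lem:whole}, $x_h$ is the only allotment containing $c_h$ that $f$ can ever assign. Let the agents $h\in C$ switch to $Q(c_h,y_h)$, one at a time. At each switch, either $x_h=y_h$, so that $c_h\in y_h$, or $x_h\mathbin{P_h}y_h$, so that \textsl{strategy-proofness} prevents $h$ from obtaining $x_h$ and hence $c_h$. By Fact~\ref{fact:stay}, the allocation remains $y$.

After the last switch, Lemma~\ref{lem:cycle} gives $c_h\in y_h$, and so $y_h=x_h$, for every $h\in C$. This contradicts the choice of $C$.
\end{proof}

\begin{remark}{\textbf{Lexicographic preferences}}\label{rem:lex}\ \\
Theorem~\ref{thm:b} also holds on every domain containing the lexicographic preferences, which recovers the auxiliary Theorem~8 of \citet{feng2023}. For a bundle $B$, take $Q(c,B)$ to be lexicographic with the type of $c$ most important. In that type, rank $c$ first and the object of $B$ next, if it differs from $c$. In every other type, rank the object of $B$ first. This preference has the properties stated before Fact~\ref{fact:stay}.

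It remains to replace $Q(c_1,\{c_2\})$ in Lemma~\ref{lem:cycle}. We use $Q(c_1,e_3)$ and check that agent $1$, who misses $c_1$, receives $e_3$ and hence $c_2$. For $k=2$ we have $e_3=e_1$, and \textsl{individual rationality} suffices. For $k\geq3$, suppose that he targeted $c_2$ instead. By the induction hypothesis, he would receive $c_2$ and lie on a cycle of length $k-1$ in the graph of Lemma~\ref{lem:whole}. The proof of that lemma, for $i=1$, then needs Lemma~\ref{lem:cycle} only for cycles of length at most $k-1$, so his allotment would be $e_3$. By \textsl{strategy-proofness}, he receives $e_3$ when he reports $Q(c_1,e_3)$.\hfill$\diamond$
\end{remark}

\end{document}
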